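\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of scattering for 2D modified ZK]{A short proof of small data scattering for the 2D modified Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Correia and Kinoshita proved that the two-dimensional modified Zakharov-Kuznetsov equation is globally well-posed for small data in a scaling-critical space $H^{0,1/4}(\R^2)$, and that the solutions scatter. We give a shorter proof of this theorem. The trilinear estimate is deduced from two unweighted bounds for the integral of a product of four waves, which follow from the $L^4$ Strichartz estimate and an elementary bilinear estimate. Neither the resonance function nor a decomposition in modulation is needed.
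\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem for the modified Zakharov-Kuznetsov equation in the plane,
\begin{equation}\label{mZK}\tag{mZK}
\partial_t u+\partial_{x_1}\Delta u+\partial_{x_1}(u^3)=0,\qquad u|_{t=0}=u_0 .
\end{equation}
It is the cubic version of a model for ion-acoustic waves in a magnetized plasma \cite{ZK}, and a two-dimensional relative of the modified Korteweg-de Vries equation. Its scaling preserves the $L^2$ norm of the data.

Local well-posedness in $H^s(\R^2)$ is due to Linares and Pastor \cite{LP} for $s>3/4$, to Ribaud and Vento \cite{RV} for $s>1/4$, and to Kinoshita \cite{Kin} for $s=1/4$. The last paper also shows that the flow map is not $C^3$ when $s<1/4$, so Picard iteration cannot reach $L^2$. As for long-time behavior, Anjolras \cite{Anj} used space-time resonances to prove scattering for small, smooth and localized data. Correia and Kinoshita \cite{CK} obtained scattering at critical regularity, in a subspace of $L^2$ which we now describe.

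\medskip

The linear change of variables of Gr\"unrock and Herr \cite{GH}, together with a multiplication of the unknown by a constant, turns \eqref{mZK} into
\begin{equation}\label{sym}\tag{mZK$_{\text{sym}}$}
\partial_t v+(\partial_x^3+\partial_y^3)v+(\partial_x+\partial_y)(v^3)=0,\qquad v|_{t=0}=v_0 .
\end{equation}
The Hessian of the symbol $\xi^3+\eta^3$ degenerates on the coordinate axes. The spaces $H^{0,a}(\R^2)$ of \cite{CK} compensate for this with a weight of degree zero:
\[
\|f\|_{H^{0,a}}=\big\||\xi/\eta|^{a}\hat f\big\|_{L^2}+\big\||\eta/\xi|^{a}\hat f\big\|_{L^2}.
\]
Our purpose is to give a simpler proof of the following result.

\begin{thm}[{Correia-Kinoshita \cite[Theorem 1.1]{CK}}]\label{thm:main}
Every sufficiently small $v_0\in H^{0,1/4}(\R^2)$ gives rise to a unique global solution of \eqref{sym}. This solution depends smoothly on $v_0$ and scatters in $H^{0,1/4}(\R^2)$.
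\end{thm}

\noindent Theorem \ref{thm:precise} below is the precise version, with the uniqueness class.

\medskip

The only earlier proof that we know is the one in \cite{CK}. Its core is a weighted estimate for $\int v_1v_2v_3v_4$, where $v_j$ has frequencies $|\xi|\sim M_j$ and $|\eta|\sim N_j$. That estimate is proved in six cases. The hardest one is subdivided several more times, and ends with a lower bound for the resonance function and a high-modulation estimate. The weights and the passage from $U^2$ to $V^2$ norms are handled branch by branch.

We keep the functional setting of \cite{CK} and replace this analysis. Let $M=\max M_j$ and $N=\max N_j$, and write $\min M_j=\mu M$ and $\min N_j=\nu N$. For waves of unit $U^2$ norm we prove
\begin{equation}\label{eq:intro}
\Big|\int v_1v_2v_3v_4\Big|\lesssim
\begin{cases}
M^{-2}N\,\nu^{1/2}&\text{if }\mu\le 1/8,\\
(MN)^{-1/2}\,\nu^{1/3}&\text{if }\mu>1/8.
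\end{cases}
\end{equation}
The weighted estimate follows by taking geometric means of \eqref{eq:intro} and its mirror image under $x\leftrightarrow y$. The passage to $V^2$ is then made only once.

The main point is the second bound. The weight on the output frequency can cost a factor $\nu^{-1/4}$, so an exponent larger than $1/4$ is needed in order to sum over frequencies. Order the waves so that $N_1\ge\dots\ge N_4$, and split $v_3v_4$ according to the size of $|\xi_3^2-\xi_4^2|$. Where it is large, $v_3$ and $v_4$ are transversal in $x$, and we put $v_1,v_2$ in $L^4$. Where it is small, $v_3$ and $v_4$ can be cut simultaneously into thin strips in $\xi$. We then use the pairs $v_1v_3$ and $v_2v_4$, which are transversal in $y$, and gain from the width of the strips twice. Balancing the two parts gives the exponent $1/3$, whatever the signs of the $\xi_j$ and the size of $N_3$.

\begin{rem}
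The ingredients have close precedents. The first bound in \eqref{eq:intro} is the one used in Case 1 of \cite[Proposition 3.3]{CK}, and its pairing already occurs in \cite[Section 3]{Kin}. Kinoshita splits a product according to the size of $|\xi_i^2-\xi_j^2|$ in \cite[Proposition 3.2]{Kin}. In \cite{CK}, one bilinear and two $L^4$ estimates are combined in Case 2B, and the pairing is changed after a localization in $\xi$ in Case 2C1. What is new here is that a single splitting of the two waves of lowest $\eta$-frequency, at a threshold depending on $\nu$, covers the whole range $\mu>1/8$, and that the remaining range then follows by geometric means.
\end{rem}

Section \ref{sec:prelim} sets up the function spaces and the linear and bilinear estimates. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. Apart from textbook facts, the proof quotes only general properties of atomic spaces \cite{HHK} and the $L^4$ Strichartz estimate \cite{KPV}. It uses no result of \cite{CK} or \cite{Kin}.

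\section{Function spaces and preliminary estimates}\label{sec:prelim}

We write $S(t)=e^{-t(\partial_x^3+\partial_y^3)}$, $\partial=\partial_x+\partial_y$, $\zeta=(\xi,\eta)$ and
\[
\cD F(t)=\one_{[0,\infty)}(t)\int_0^tS(t-t')F(t')\,dt' .
\]
The Fourier transform is unitary. Unless otherwise indicated, integrals and Lebesgue norms of functions of $(t,x,y)$ are taken over $\R^3$.

\subsection{Atomic spaces}
The following spaces were brought into dispersive equations by Koch and Tataru \cite{KT}.

\begin{defn}
Let $p\in\{2,4\}$. A $U^p_S$-atom is a function
\[
\sum_{k=1}^n\one_{[t_{k-1},t_k)}(t)S(t)f_k,\qquad -\infty<t_0<\dots<t_n\le\infty,\qquad \sum_k\|f_k\|_{L^2}^p\le1 .
\]
The space $U^p_S$ consists of the sums $\sum_i\alpha_ia_i$ of atoms $a_i$ with $\sum_i|\alpha_i|<\infty$, normed by the infimum of $\sum_i|\alpha_i|$. The space $V^2_S$ consists of the right-continuous functions $w:\R\to L^2(\R^2)$ which tend to $0$ at $-\infty$ and satisfy
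\[
\|w\|_{V^2_S}^2=\sup_{t_0<\dots<t_n}\sum_{k=1}^n\|S(-t_k)w(t_k)-S(-t_{k-1})w(t_{k-1})\|_{L^2}^2<\infty .
\]
\end{defn}

Up to an equivalent norm, our $V^2_S$ is the space denoted by $V^2_{-,rc,S}$ in \cite{HHK}. The next statement collects what we need from Propositions 2.2, 2.4, 2.10 and 2.20, Corollary 2.6 and Theorem 2.8 of that paper, read with its erratum.

\begin{prop}[Hadac-Herr-Koch]\label{prop:HHK}\leavevmode
\begin{enumerate}
\item[(i)] $U^p_S$ is a Banach space, and $U^2_S\subset V^2_S\subset U^4_S$ continuously. If $u\in U^p_S$, then $\sup_t\|u(t)\|_{L^2}\le\|u\|_{U^p_S}$, and $S(-t)u(t)$ converges in $L^2$ as $t\to\infty$.
\item[(ii)] If $F\in L^1(\R;L^2)$ vanishes for $t<0$, then $\cD F\in U^2_S$ and
\[
\|\cD F\|_{U^2_S}\lesssim\sup_{\|w\|_{V^2_S}\le1}\Big|\int Fw\Big| .
\]
\item[(iii)] Let $0<C_2\le C_4$. A linear functional of norm at most $C_4$ on $U^4_S$ and at most $C_2$ on $U^2_S$ has norm $\lesssim C_2(1+\log(C_4/C_2))$ on $V^2_S$.
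\end{enumerate}
\end{prop}

In \cite{HHK}, the test functions in (ii) need not be right-continuous or vanish at $-\infty$. Replacing $w(t)$ by $\one_{[0,\infty)}(t)\overline{w(t+)}$ gives the form above.

A spatial Fourier multiplier with symbol $m$ has norm at most $\sup|m|$ on all these spaces, and multiplication by $\one_{[t_0,t_1)}(t)$ has norm at most $1$ on $U^p_S$. If $R_k$ are the Fourier projections onto disjoint subsets of $\R^2$, then
\begin{equation}\label{eq:orth}
\Big(\sum_k\|R_ku\|_{U^2_S}^2\Big)^{1/2}\le\|u\|_{U^2_S}.
\end{equation}
This known fact (see \cite{CH}) holds for an atom because $\sum_k\sum_i\|R_kf_i\|_{L^2}^2\le1$, and in general by the triangle inequality.

\subsection{Frequency projections and the resolution space}
Set $\rho=2^{1/3}$. For $M,N\in\rho^{\Z}$, let $P_{M,N}$ be the Fourier projection onto the \emph{block}
\[
\{M\le|\xi|<\rho M,\ N\le|\eta|<\rho N\}.
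\]
The blocks are thinner than dyadic ones so that Lemma \ref{lem:pair} holds without further subdivision. Put
\[
\omega_{M,N}=(M/N)^{1/4}+(N/M)^{1/4},\qquad
\|f\|_H^2=\sum_{M,N}\omega_{M,N}^2\|P_{M,N}f\|_{L^2}^2 .
\]
Then $\|\cdot\|_H$ is an equivalent norm on $H=H^{0,1/4}(\R^2)$. Let $Y$ be the Banach space of functions $u:\R\to H$ which vanish for $t<0$ and satisfy
\[
\|u\|_Y^2=\sum_{M,N}\omega_{M,N}^2\|P_{M,N}u\|_{U^2_S}^2<\infty .
\]
For $0\le t_0<t_1\le\infty$ we have
\begin{equation}\label{eq:lin}
\sup_t\|u(t)\|_H\le\|u\|_Y,\qquad \|\one_{[t_0,t_1)}(t)S(t)f\|_Y\le\|f\|_H .
\end{equation}

\begin{thm}\label{thm:precise}
There is $\delta>0$ with the following property. If $\|v_0\|_H<\delta$, then exactly one $v\in Y$ satisfies
\begin{equation}\label{eq:duhamel}
v(t)=S(t)v_0-\cD\partial(v^3)(t),\qquad t\ge0 .
\end{equation}
It belongs to $C([0,\infty);H)$, the map $v_0\mapsto v\in Y$ is analytic, and $S(-t)v(t)$ converges in $H$ as $t\to\infty$.
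\end{thm}

\begin{rem}
This contains \cite[Theorem 2.6]{CK}. The norm used there, built from smooth dyadic projections, is equivalent to ours, since each piece of either decomposition meets boundedly many pieces of the other. The elements of the space in \cite{CK} are continuous on $\R$. Cut off to $t\ge0$, they lie in $Y$; conversely, our solution extends to such an element by $\max(1+t,0)S(t)v_0$ for $t<0$. The sign of the nonlinearity plays no role. Real data give real solutions by uniqueness, and negative times are covered by the symmetry $(t,x,y)\mapsto-(t,x,y)$.
\end{rem}

\subsection{Strichartz estimates}
Kenig, Ponce and Vega \cite[Theorem 3.1]{KPV} proved that
\[
\||D_x|^{1/8}|D_y|^{1/8}S(t)f\|_{L^4}\lesssim\|f\|_{L^2}.
\]
Summing fourth powers over the time intervals of an atom, we obtain
\begin{equation}\label{eq:L4}
\|P_{M,N}u\|_{L^4}\lesssim(MN)^{-1/8}\|u\|_{U^4_S}.
\end{equation}
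In particular, for every $T<\infty$,
\begin{equation}\label{eq:L4loc}
\sum_{M,N}\|P_{M,N}u\|_{L^4([0,T]\times\R^2)}\lesssim_T\|u\|_Y .
\end{equation}
Indeed, $(MN)^{-1/8}\omega_{M,N}^{-1}$ is summable over $\max(M,N)\ge1$, and Bernstein's inequality bounds each remaining term by $CT^{1/4}(MN)^{1/4}\|u\|_Y$. Thus the cube in \eqref{eq:duhamel} is an ordinary product, which lies in $L^{4/3}([0,T]\times\R^2)$.

The bilinear estimate is of the type introduced by Bourgain \cite{Bou}; see \cite{GH,MP,Kin} for the Zakharov-Kuznetsov group. We include its short proof. For a bounded measurable set $E\subset\R^2\times\R^2$, let
\[
\Pi_E(f,g)(x,y)=\frac1{(2\pi)^2}\iint_Ee^{i(x,y)\cdot(\zeta_1+\zeta_2)}\hat f(\zeta_1)\hat g(\zeta_2)\,d\zeta_1d\zeta_2 .
\]
Note that $\Pi_E(f,g)=fg$ if $\hat f\otimes\hat g$ vanishes outside $E$.

\begin{lem}\label{lem:bil}
Let $A,B>0$, and let $G\subset\R$ have measure at most $B$. Suppose that $|\xi_1^2-\xi_2^2|\ge A$ and $\eta_1\in G$ on $E$. Then
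\[
\|\Pi_E(u,v)\|_{L^2}\lesssim(B/A)^{1/2}\|u\|_{U^2_S}\|v\|_{U^2_S}.
\]
By symmetry, one may exchange the indices $1,2$, or the variables $\xi,\eta$, in the hypothesis.
\end{lem}

\begin{proof}
First let $u=S(t)f$ and $v=S(t)g$, and put
\[
\Psi=(\xi_1^3+\eta_1^3+\xi_2^3+\eta_2^3,\ \xi_1+\xi_2,\ \eta_1+\eta_2).
\]
For $h\in\mathcal S(\R^3)$, the Cauchy-Schwarz inequality gives
\[
\Big|\int\Pi_E(u,v)\bar h\Big|^2\lesssim\|f\|_{L^2}^2\|g\|_{L^2}^2\iint_E|\hat h(\Psi)|^2\,d\zeta_1d\zeta_2 .
\]
For fixed $\eta_1$, the map $(\xi_1,\xi_2,\eta_2)\mapsto\Psi$ has Jacobian $3|\xi_1^2-\xi_2^2|\ge3A$ on $E$. It is at most two-to-one there, because $\Psi$ determines $\eta_2$, the nonzero sum $\xi_1+\xi_2$, and $\xi_1^3+\xi_2^3$, hence also $\xi_1\xi_2$. Changing variables and then integrating over $\eta_1\in G$, we bound the last integral by $(B/A)\|h\|_{L^2}^2$. This proves the estimate for free solutions.

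For two atoms, sum the squared estimate over the intersections of their time intervals. The general case follows by the triangle inequality, since $\Pi_E:L^2\times L^2\to L^\infty$ is continuous.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Given four blocks $(M_j,N_j)$, $j=1,\dots,4$, write $P_j=P_{M_j,N_j}$ and $\omega_j=\omega_{M_j,N_j}$. From now on,
\begin{gather*}
M=\max_jM_j,\qquad N=\max_jN_j,\qquad \mu=\frac{\min_jM_j}{M},\qquad \nu=\frac{\min_jN_j}{N},\\
K=\mu\nu,\qquad W=M^{5/4}(\nu N)^{-1/4}.
\end{gather*}
By H\"older's inequality and \eqref{eq:L4}, if $v_j=P_jv_j$, then
\begin{equation}\label{eq:crude}
\Big|\int v_1v_2v_3v_4\Big|\lesssim(KMN)^{-1/2}\prod_{j=1}^4\|v_j\|_{U^4_S}.
\end{equation}
The quantity to be estimated is
\[
\cC=\sup\Big\{\Big|\int v_1v_2v_3v_4\Big|\ :\ v_j=P_jv_j,\ \|v_j\|_{U^2_S}\le1\Big\}.
\]
It does not change if the blocks are permuted, or if every $M_j$ is exchanged with $N_j$. We call the four blocks \emph{compatible} if one can choose a point in each so that the four points sum to zero. Otherwise $\cC=0$.

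\begin{lem}\label{lem:reduction}
Suppose that, for every choice of four blocks,
\begin{equation}\label{eq:key}
W\cC\lesssim K^{1/12}\,\omega_1\omega_2\omega_3 .
\end{equation}
Then, for all $u_1,u_2,u_3\in Y$,
\begin{equation}\label{eq:tri}
\|\cD\partial(u_1u_2u_3)\|_Y\lesssim\|u_1\|_Y\|u_2\|_Y\|u_3\|_Y .
\end{equation}
\end{lem}

\begin{proof}
Fix four blocks. Put $F=P_1u_1\,P_2u_2\,P_3u_3\in L^{4/3}$ and $c_j=\omega_j\|P_ju_j\|_{U^2_S}$. We have
\begin{equation}\label{eq:dual}
\omega_4\|\cD P_4\partial F\|_{U^2_S}\lesssim\sup_{\|w\|_{V^2_S}\le1}|\ell(w)|,\qquad
\ell(w)=(M_4+N_4)\,\omega_4\int F\,P_4w .
\end{equation}
Indeed, $P_4\partial$ maps $L^{4/3}(\R^2)$ to $L^2(\R^2)$ by the Hausdorff-Young inequality. So Proposition \ref{prop:HHK}(ii) gives \eqref{eq:dual} for every $F\in L^{4/3}$ supported in some $[0,T]\times\R^2$. The support restriction is removed by density, since the right side is $\lesssim_{M_4,N_4}\|F\|_{L^{4/3}}$ by \eqref{eq:L4}.

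To estimate $\ell$, we may assume by symmetry that $M_4\ge N_4$. Then $(M_4+N_4)\omega_4\le4W$, and \eqref{eq:key} gives
\[
|\ell(w)|\lesssim K^{1/12}c_1c_2c_3\|w\|_{U^2_S}.
\]
From \eqref{eq:crude} and $\omega_j\ge(\mu M/N)^{1/4}$ we also get
\[
|\ell(w)|\lesssim\mu^{-5/4}\nu^{-3/4}c_1c_2c_3\|w\|_{U^4_S}\le K^{-2}c_1c_2c_3\|w\|_{U^4_S}.
\]
Proposition \ref{prop:HHK}(iii) and \eqref{eq:dual} now yield
\[
\omega_4\|\cD P_4\partial F\|_{U^2_S}\lesssim K^{1/12}(1+|\log K|)\,c_1c_2c_3\lesssim K^{1/15}c_1c_2c_3 .
\]

It remains to sum. Label the blocks by $n_j=(\log_\rho M_j,\log_\rho N_j)\in\Z^2$, so that $c_j$ becomes a sequence with $\|c_j\|_{\ell^2}=\|u_j\|_Y$. Since $K\le\rho^{-|n_4-n_j|}$ for each $j$,
\[
K^{1/15}\le\prod_{j=1}^3\gamma(n_4-n_j),\qquad\text{where }\gamma(n)=\rho^{-|n|/45}\in\ell^1(\Z^2).
\]
By \eqref{eq:L4loc} we may expand $u_1u_2u_3$ in blocks, and therefore
\[
\omega_4\|P_4\cD\partial(u_1u_2u_3)\|_{U^2_S}\lesssim\prod_{j=1}^3(\gamma*c_j)(n_4).
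\]
Take the $\ell^2$ norm in $n_4$. The inclusion $\ell^2\subset\ell^\infty$ and Young's inequality give \eqref{eq:tri}.
\end{proof}

When one of the four frequencies is small, the waves form two transversal pairs.

\begin{lem}\label{lem:pair}
Suppose that the blocks are compatible, that $M_1\ge M_2\ge M_3\ge M_4$, and that $\mu\le1/8$. Then $M_2>M/4$, and for arbitrary points $\zeta_j$ of the respective blocks,
\[
\xi_1^2-\xi_3^2\gtrsim M^2,\qquad \xi_2^2-\xi_4^2\gtrsim M^2 .
\]
The same statement holds with $(N_j,N,\nu,\eta_j)$ in place of $(M_j,M,\mu,\xi_j)$.
\end{lem}

\begin{proof}
Choose points $\zeta_j^0$ of the blocks with sum zero. Then $M\le|\xi_1^0|<3\rho M_2<4M_2$. Hence $|\xi_2|>M/4$ on the second block, while $|\xi_4|<\rho M/8<M/6$ on the fourth.

Suppose that $M_3\ge M/\rho$. Then $\xi_1^0,\xi_2^0,\xi_3^0$ have moduli in $[M/\rho,\rho M)$, and two of them have the same sign. It follows that $|\xi_4^0|\ge(2/\rho-\rho)M>M/4$, a contradiction. So $M_3\le M/\rho^2$. Thus $|\xi_3|<M/\rho$ on the third block, while $|\xi_1|\ge M$ on the first.
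\end{proof}

We can now prove \eqref{eq:intro}.

\begin{lem}\label{lem:four}
For every choice of four blocks,
\begin{alignat}{2}
\cC&\lesssim M^{-2}N\,\nu^{1/2}&\qquad&\text{if }\mu\le1/8,\label{eq:A}\\
\cC&\lesssim(MN)^{-1/2}\,\nu^{1/3}&&\text{if }\mu>1/8.\label{eq:B}
\end{alignat}
\end{lem}

\begin{proof}
We may assume that the blocks are compatible. Let $v_j=P_jv_j$ with $\|v_j\|_{U^2_S}\le1$.

Let $\mu\le1/8$, and order the blocks so that $M_1\ge\dots\ge M_4$. By Lemmas \ref{lem:pair} and \ref{lem:bil},
\[
\|v_1v_3\|_{L^2}\|v_2v_4\|_{L^2}\lesssim M^{-2}\min(N_1,N_3)^{1/2}\min(N_2,N_4)^{1/2}\le M^{-2}N\nu^{1/2}.
\]
This proves \eqref{eq:A}.

Now let $\mu>1/8$, so that $M_j\sim M$ for all $j$. If $\nu>1/8$, then \eqref{eq:B} follows from \eqref{eq:crude}. Otherwise, order the blocks so that $N_1\ge\dots\ge N_4$. By Lemma \ref{lem:pair}, $N_1\sim N_2\sim N$ and, on the blocks,
\begin{equation}\label{eq:ytrans}
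\eta_1^2-\eta_3^2\gtrsim N^2,\qquad\eta_2^2-\eta_4^2\gtrsim N^2 .
\end{equation}
Given $\lambda>0$ and an integer $k\ge0$, let $R_k$ be the Fourier projection onto $\{k\lambda\le\xi^2<(k+1)\lambda\}$. Split
\[
v_3v_4=\sum_{|k-l|\ge2}R_kv_3\,R_lv_4+\sum_{|k-l|\le1}R_kv_3\,R_lv_4=:F_{\mathrm{far}}+F_{\mathrm{near}} .
\]
Both sums have finitely many nonzero terms.

We have $F_{\mathrm{far}}=\Pi_E(v_3,v_4)$ for a subset $E$ of the product of the third and fourth blocks on which $|\xi_3^2-\xi_4^2|\ge\lambda$. On this set, $|\eta_4|<\rho\nu N$. By \eqref{eq:L4} and Lemma \ref{lem:bil},
\begin{equation}\label{eq:far}
\Big|\int v_1v_2F_{\mathrm{far}}\Big|\le\|v_1\|_{L^4}\|v_2\|_{L^4}\|F_{\mathrm{far}}\|_{L^2}\lesssim(MN)^{-1/4}\Big(\frac{\nu N}{\lambda}\Big)^{1/2}.
\end{equation}

For $F_{\mathrm{near}}$ we change the pairing. Since $|\xi|>M/8$ on every block, the $\xi$-frequencies of each $R_kv_3$ and each $R_lv_4$ lie in a set of measure $\lesssim\lambda/M$. By \eqref{eq:ytrans}, Lemma \ref{lem:bil} applies to $v_1R_kv_3$ and to $v_2R_lv_4$, with $\xi$ and $\eta$ exchanged, $A\sim N^2$ and $B\sim\lambda/M$. Hence
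\begin{equation}\label{eq:near}
\begin{aligned}
\Big|\int v_1v_2F_{\mathrm{near}}\Big|&\le\sum_{|k-l|\le1}\|v_1R_kv_3\|_{L^2}\|v_2R_lv_4\|_{L^2}\\
&\lesssim\frac{\lambda}{MN^2}\sum_{|k-l|\le1}\|R_kv_3\|_{U^2_S}\|R_lv_4\|_{U^2_S}\lesssim\frac{\lambda}{MN^2},
\end{aligned}
\end{equation}
where the last step uses the Cauchy-Schwarz inequality and \eqref{eq:orth}.

For $\lambda=M^{1/2}N^{3/2}\nu^{1/3}$, the right sides of \eqref{eq:far} and \eqref{eq:near} both equal $(MN)^{-1/2}\nu^{1/3}$. This proves \eqref{eq:B}.
\end{proof}

\begin{prop}\label{prop:tri}
Estimate \eqref{eq:key} is true, and hence so is \eqref{eq:tri}.
\end{prop}

\begin{proof}
We use Lemma \ref{lem:four} and its mirror image, in which $(M,\mu)$ and $(N,\nu)$ are exchanged.

\smallskip
\noindent\underline{Case 1. $\mu>1/8$.} Here $\omega_j\gtrsim(M/N)^{1/4}$ and $K\sim\nu$. By \eqref{eq:B},
\[
W\cC\lesssim(M/N)^{3/4}\nu^{1/12}\lesssim K^{1/12}\omega_1\omega_2\omega_3 .
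\]

\noindent\underline{Case 2. $\mu\le1/8$ and $\nu\le1/8$.} By \eqref{eq:A} and its mirror image,
\[
W\cC\lesssim W\big(M^{-2}N\nu^{1/2}\big)^{3/4}\big(N^{-2}M\mu^{1/2}\big)^{1/4}=K^{1/8}.
\]

\noindent\underline{Case 3. $\mu\le1/8<\nu$.} By \eqref{eq:A} and the mirror image of \eqref{eq:B},
\[
W\cC\lesssim W\big(M^{-2}N\nu^{1/2}\big)^{1/2}\big((MN)^{-1/2}\mu^{1/3}\big)^{1/2}=\mu^{1/6}\sim K^{1/6}.
\]
In the last two cases, \eqref{eq:key} follows because $K\le1\le\omega_j$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:precise} and \ref{thm:main}]
The rest is the usual contraction argument, as in \cite{HHK,CK}. Put $\cN(u)=\cD\partial(u^3)$. By \eqref{eq:tri}, there is $\delta>0$ such that
\begin{equation}\label{eq:lip}
\|\cN(u)-\cN(v)\|_Y\le\tfrac12\|u-v\|_Y\qquad\text{whenever }\|u\|_Y,\|v\|_Y\le3\delta .
\end{equation}
Let $\|v_0\|_H<\delta$. By \eqref{eq:lin}, the map $u\mapsto\one_{[0,\infty)}S(t)v_0-\cN(u)$ is a contraction of the closed ball of radius $3\delta$ in $Y$. Its fixed point $v$ solves \eqref{eq:duhamel}, and $\|v\|_Y\le2\|v_0\|_H<2\delta$. The continuous polynomial map $u\mapsto u+\cN(u)$ has an invertible derivative at $v$ by \eqref{eq:lip}. The inverse function theorem shows that $v$ depends analytically on $v_0$.

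For each block projection $P$, the function $Pv$ is continuous on $[0,\infty)$ by \eqref{eq:duhamel}, because $P\partial(v^3)\in L^1_{\mathrm{loc}}(\R;L^2)$. Moreover, $S(-t)Pv(t)$ has a limit as $t\to\infty$ by Proposition \ref{prop:HHK}(i). Since $v\in Y$, its expansion in blocks converges in $H$ uniformly in $t$. Therefore $v\in C([0,\infty);H)$, and $S(-t)v(t)$ converges in $H$.

Finally, suppose that $u\in Y$ is a different solution, of any size. It is continuous on $[0,\infty)$ for the same reason, so there is a largest $t_0\ge0$ with $u=v$ on $[0,t_0]$. Let $\chi=\one_{[t_0,t_0+\tau)}$. The operator $w\mapsto\chi\,(w-S(t-t_0)w(t_0))$ has norm at most $2$ on $U^2_S$, and it annihilates any given atom once $\tau$ is small. Dominated convergence, first over atoms and then over blocks, gives
\[
\|\chi\,(u-S(t-t_0)u(t_0))\|_Y\to0\qquad\text{as }\tau\to0^+ .
\]
Since $\|u(t_0)\|_H=\|v(t_0)\|_H<2\delta$, \eqref{eq:lin} shows that $\|\chi u\|_Y\le3\delta$ for small $\tau$. Also $\|\chi v\|_Y<2\delta$, and
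\[
\chi u-\chi v=-\chi\big(\cN(\chi u)-\cN(\chi v)\big).
\]
Now \eqref{eq:lip} forces $\chi u=\chi v$, which contradicts the choice of $t_0$.
\end{proof}

\begin{rem}
The subcritical local theory in \cite[Section 4]{CK} draws on the critical analysis only through \cite[Corollary 3.4]{CK}, a version of \eqref{eq:key} for functions with Fourier support in $\{|\tau-\xi^3-\eta^3|\lesssim L\}$. Such functions satisfy $\|u\|_{U^2_S}\lesssim L^{1/2}\|u\|_{L^2}$, by the embedding $\dot B^{1/2}_{2,1}\subset U^2$ of \cite[Section 2]{HHK}. So Proposition \ref{prop:tri} supplies that input as well.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Anj}
P. Anjolras.
\newblock Scattering of the 2D modified Zakharov-Kuznetsov equation.
\newblock Preprint, arXiv:2506.17179, 2025.

\bibitem{Bou}
J. Bourgain.
\newblock Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity.
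\newblock {\em Internat. Math. Res. Notices}, (5):253--283, 1998.

\bibitem{CH}
T. Candy and S. Herr.
\newblock On the division problem for the wave maps equation.
\newblock {\em Ann. PDE}, 4, 2018. arXiv:1807.02066.

\bibitem{CK}
S. Correia and S. Kinoshita.
\newblock Global well-posedness and scattering for the 2D modified Zakharov-Kuznetsov equation.
\newblock Preprint, arXiv:2507.23397, 2025.

\bibitem{GH}
A. Gr\"unrock and S. Herr.
\newblock The Fourier restriction norm method for the Zakharov-Kuznetsov equation.
\newblock {\em Discrete Contin. Dyn. Syst.}, 34(5):2061--2068, 2014.

\bibitem{HHK}
M. Hadac, S. Herr, and H. Koch.
\newblock Well-posedness and scattering for the KP-II equation in a critical space.
\newblock {\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 26(3):917--941, 2009. Erratum, 27(3):971--972, 2010.

\bibitem{KPV}
C. E. Kenig, G. Ponce, and L. Vega.
\newblock Oscillatory integrals and regularity of dispersive equations.
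\newblock {\em Indiana Univ. Math. J.}, 40(1):33--69, 1991.

\bibitem{Kin}
S. Kinoshita.
\newblock Well-posedness for the Cauchy problem of the modified Zakharov-Kuznetsov equation.
\newblock {\em Funkcial. Ekvac.}, 65(2):139--158, 2022. Numbering as in arXiv:1911.13265.

\bibitem{KT}
H. Koch and D. Tataru.
\newblock Dispersive estimates for principally normal pseudodifferential operators.
\newblock {\em Comm. Pure Appl. Math.}, 58(2):217--284, 2005.

\bibitem{LP}
F. Linares and A. Pastor.
\newblock Well-posedness for the two-dimensional modified Zakharov-Kuznetsov equation.
\newblock {\em SIAM J. Math. Anal.}, 41(4):1323--1339, 2009.

\bibitem{MP}
L. Molinet and D. Pilod.
\newblock Bilinear Strichartz estimates for the Zakharov-Kuznetsov equation and applications.
\newblock {\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 32(2):347--371, 2015.

\bibitem{RV}
F. Ribaud and S. Vento.
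\newblock A note on the Cauchy problem for the 2D generalized Zakharov-Kuznetsov equations.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 350(9-10):499--503, 2012.

\bibitem{ZK}
V. E. Zakharov and E. A. Kuznetsov.
\newblock Three-dimensional solitons.
\newblock {\em Sov. Phys. JETP}, 39:285--286, 1974.

\end{thebibliography}

\end{document}
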